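\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\title{Ergodic operators whose ergodic measures are not dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\TT{\mathbb T}
\def\PP{\mathcal P}
\def\EE{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We exhibit a chaotic Hilbert space operator which is strongly mixing for a Gaussian measure with full support, and whose ergodic measures are nowhere dense among its invariant measures. This answers a question of Bayart and Matheron. We also exhibit an ergodic operator whose ergodic measures form a closed set.
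\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a separable complex Banach space and let $T\in\mathcal L(Z)$. Since the work of Flytzanis \cite{Fly} and of Bayart and Grivaux \cite{BG}, invariant measures have been a basic tool in the study of the orbits of $T$ (see \cite[Chapter 5]{BM09}). We write $\PP(T)$ for the set of $T$-invariant Borel probability measures on $Z$, with the topology of weak convergence, and $\EE(T)$ for the set of ergodic ones. These are the extreme points of $\PP(T)$.

For many non-linear systems with rich dynamics, the ergodic measures are dense among the invariant ones. This was proved by Parthasarathy \cite{Par} for shifts and by Sigmund \cite{Sig} for compact systems with the specification property. One would like to know whether the same holds for the following classes of operators.

\begin{definition}
The operator $T$ is \emph{ergodic} if some $\mu\in\EE(T)$ has full support. It is \emph{ergodic in the Gaussian sense} if $\mu$ can be chosen Gaussian, and \emph{mixing in the Gaussian sense} if $\mu$ can be chosen Gaussian and strongly mixing.
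\end{definition}

In Question (8) at the end of \cite{BM16}, Bayart and Matheron ask: if $T$ is ergodic in the Gaussian sense, are the ergodic measures with full support dense in $\PP(T)$? The density of $\EE(T)$ in $\PP(T)$ also appears among the open problems of Grivaux, Matheron and Menet \cite[Section 7]{GMM} (we follow the numbering of the arXiv versions). If $\EE(T)$ is dense and some invariant measure has full support, then Baire's theorem shows that $T$ is ergodic. Density therefore fails for the chaotic non-ergodic operators of \cite{Men} and \cite{GMM}, but this argument cannot apply to an ergodic operator. Neighbouring problems from these lists, about operators without eigenvalues, were solved recently (see \cite[Section 21]{Zhao} and the work of Steenbeck quoted there). To our knowledge, the density problem has remained open.

We show that the answer is negative, even under a much stronger hypothesis. Recall that $T$ satisfies the \emph{Frequent Hypercyclicity Criterion} if there are a dense set $\mathcal D\subset Z$ and a map $Q:\mathcal D\to\mathcal D$ such that, for all $z\in\mathcal D$, $TQz=z$ and the series $\sum T^nz$ and $\sum Q^nz$ converge unconditionally. Such an operator is chaotic \cite{BGE}, is mixing in the Gaussian sense \cite{BM16} and has the operator specification property \cite{BMP}. Given operators $T$ and $R$, we say that $\rho\in\PP(R)$ is a \emph{factor} of $\mu\in\PP(T)$ if $\rho=\Phi_*\mu$ for a Borel map $\Phi$ such that $\Phi\circ T=R\circ\Phi$ $\mu$-almost everywhere. A factor of an ergodic measure is ergodic.

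Our main result says that any operator can be extended to one satisfying the criterion, without making any of its invariant measures easier to approximate by ergodic ones.

\begin{theorem}\label{THM:MAIN}
Let $X$ be a separable complex Banach space, let $R\in\mathcal L(X)$ and let $Y$ be $c_0$ or $\ell^p$, $p\in[1,+\infty)$. There exist an operator $T$ on $Z=X\oplus Y$, which extends $R$ and satisfies the Frequent Hypercyclicity Criterion, and a continuous affine map $\pi:\PP(T)\to\PP(R)$ such that
\begin{enumerate}[(a)]
\item $\pi(\rho)=\rho$ for all $\rho\in\PP(R)\subset\PP(T)$;
\item $\pi(\mu)$ is a factor of $\mu$ for all $\mu\in\PP(T)$;
\item $\mu\in\overline{\EE(T)}$ if and only if $\pi(\mu)\in\overline{\EE(R)}$.
\end{enumerate}
\end{theorem}

Taking for $R$ a rotation answers the question. Below, a periodic measure is the uniform measure on a periodic orbit.

\begin{corollary}\label{COR:MAIN}
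Let $Z$ be a separable complex Banach space containing a complemented copy of $c_0$ or of some $\ell^p$, $p\in[1,+\infty)$, for instance $Z=\ell^2$. There exists $T\in\mathcal L(Z)$ satisfying the Frequent Hypercyclicity Criterion such that $\EE(T)$ is nowhere dense in $\PP(T)$. The convex hull of the periodic measures of $T$ is nowhere dense as well.
\end{corollary}

If we only ask that $T$ be ergodic, the opposite extreme to density can occur: every limit of ergodic measures may be ergodic. Let $\ell^2_+$ be the cone of non-negative sequences in $\ell^2$.

\begin{theorem}\label{THM:CLOSED}
There exists an invertible ergodic operator $T$ on $\ell^2$ such that $\PP(T)$ is affinely homeomorphic to the space of all Borel probability measures on $\ell^2_+$. In particular, $\EE(T)$ is closed and nowhere dense in $\PP(T)$.
\end{theorem}

We shall see at the end of the paper that a Hilbert space operator with this property cannot be ergodic in the Gaussian sense.

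Both proofs use the device by which Bayart \cite{Bay}, building on \cite{BGM} and \cite{Tap}, separated $\veps$-hypercyclicity from $\delta$-hypercyclicity. At step $k$ of his construction a vector $e_0$ is left fixed, a new direction $e_k$ is sheared onto $e_0+\omega_ke_k$ and amplified, and the shear is undone within the same step. Orbits then approach $e_0$ only along the line spanned by $e_0+\omega_ke_k$. In \cite{Bay} the numbers $\omega_k$ stay away from $0$, so that orbits cannot come too close. Here they tend to $0$, so that orbits come as close as we wish, and we control instead \emph{how often} the $k$-th shear can be used. The shears then add up to an unbounded map which nevertheless acts continuously on invariant measures. In Theorem \ref{THM:CLOSED} we combine this with random sums of eigenvectors, as used in \cite{Fly}, \cite{GM} and \cite{GMM}, and with the scheme of \cite{Men} in which each new block of coordinates feeds an earlier one.

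\section{Proofs}

\subsection{Two lemmas on invariant measures}

Weak convergence of probability measures on $Z$ is given by the distance
$$d(\mu,\nu)=\sup\left\{\left|\int\varphi\,d\mu-\int\varphi\,d\nu\right|:\ |\varphi|\leq1,\ \varphi\text{ is $1$-Lipschitz}\right\}.$$
The next definition describes linear maps that look small to all invariant measures, although their norm may be large.

\begin{definition}
Let $T\in\mathcal L(Z)$ and $\eta>0$. An operator $G\in\mathcal L(Z)$ is \emph{$\eta$-negligible for $T$} if, for all $M>0$, the set
$$A_M=\{z\in Z:\ \|z\|\leq M,\ \|Gz\|>\eta M\}$$
satisfies $\mu(A_M)\leq\eta$ for all $\mu\in\PP(T)$.
\end{definition}

\begin{lemma}\label{LEM:COUNT}
Assume that there is $N\geq1$ such that, for all $M>0$ and all $z\in A_M$,
$$\mathrm{card}\{0\leq n<N:\ T^nz\in A_M\}\leq\eta N.$$
Then $G$ is $\eta$-negligible for $T$.
\end{lemma}

\begin{proof}
The inequality extends to every $z\in Z$: apply it to the first of the points $z,\dots,T^{N-1}z$ which lies in $A_M$, if there is one. Integrating against $\mu\in\PP(T)$ gives $N\mu(A_M)\leq\eta N$.
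\end{proof}

\begin{lemma}\label{LEM:TRANSFER}
Let $T,D\in\mathcal L(Z)$ and $(W_k)_{k\geq0}\subset\mathcal L(Z)$. Let $(\eta_k)_{k\geq1}$ be a summable sequence of positive numbers and put $\tau_k=\sum_{l>k}\eta_l$. Assume that
\begin{itemize}
\item $W_k-W_{k-1}$ is $\eta_k$-negligible for $T$, for all $k\geq1$;
\item $\|W_kT-DW_k\|\to0$.
\end{itemize}
Let $Wz=\lim_kW_kz$ when the limit exists and $Wz=0$ otherwise. Then, for every $\mu\in\PP(T)$ and $\mu$-almost every $z$, the limit exists, $\|Wz-W_kz\|=O(\tau_k)$ and $WTz=DWz$. Moreover $W_*:\PP(T)\to\PP(D)$ is affine and continuous.
\end{lemma}

\begin{proof}
The map $W$ is Borel. Let $\mu\in\PP(T)$, $M>0$ and $k\geq0$. Outside a set of measure at most $\mu(\|z\|>M)+\tau_k$, we have $\|W_lz-W_{l-1}z\|\leq\eta_lM$ for all $l>k$. For these $z$ the limit exists and
\begin{equation}\label{eq:tail}
\|Wz-W_lz\|\leq M\tau_l\quad\text{for all }l\geq k.
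\end{equation}
Letting $k$ and $M$ tend to infinity gives the first two assertions. By invariance, for almost every $z$ the limit exists both at $z$ and at $Tz$, and then $WTz=DWz$. Hence $W_*\mu\in\PP(D)$. The map $W_*$ is clearly affine.

We also get from \eqref{eq:tail} that, for every $\mu\in\PP(T)$,
$$d\big(W_*\mu,(W_k)_*\mu\big)\leq(M+2)\tau_k+2\mu(\|z\|>M).$$
Thus the continuous maps $(W_k)_*$ converge to $W_*$ uniformly on each tight subset of $\PP(T)$. A convergent sequence together with its limit is tight, so $W_*$ is continuous.
\end{proof}

\subsection{The shears and the operator}

We start the proof of Theorem \ref{THM:MAIN}. We equip $Z=X\oplus Y$ with the norm $\|(a,x)\|=(\|a\|^2+\|x\|^2)^{1/2}$ and regard $X$ and $Y$ as subspaces of $Z$. We index the canonical basis of $Y$ as $(e_{k,j})_{k\geq1,\,j\geq0}$. Let $(y_k)_{k\geq1}$ be a dense sequence in the closed unit ball of $X$ in which each term is repeated infinitely often. Put
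$$\lambda=2\max(1,\|R\|),\qquad m_k=8^k,$$
and $f_{k,j}=\beta_{k,j}e_{k,j}$, where
$$\beta_{k,j}=\begin{cases}2^{-k}\lambda^{m_k-j}&\text{if }0\leq j\leq m_k,\\ 2^{k}\lambda^{m_k+1-j}&\text{if }j>m_k.\end{cases}$$
Note that $\sum_j\beta_{k,j}<+\infty$ for each $k$. We define $S$ on $Y$ by $Sf_{k,0}=0$ and $Sf_{k,j}=f_{k,j-1}$ for $j\geq1$. This is a direct sum of weighted backward shifts, whose weights $\beta_{k,j-1}/\beta_{k,j}$ are equal to $\lambda$ or to $4^{-k}$. Hence $S$ is bounded. We set $D=R\oplus S$.

The $k$-th shear is $\Id+G_k$, where $G_k\in\mathcal L(Z)$ is the finite rank operator such that
$$G_kf_{k,m_k-i}=R^iy_k\qquad(0\leq i\leq2k-1)$$
and which vanishes on $X$ and on all the other vectors $f_{l,j}$. The commutator $F_k=G_kD-DG_k$ vanishes on $X$ and on all the vectors $f_{l,j}$ except possibly two:
$$F_kf_{k,m_k+1}=y_k,\qquad F_kf_{k,m_k-2k+1}=-R^{2k}y_k.$$
Consequently
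$$\|F_k\|\leq\frac1{2^k}+\frac{(\lambda/2)^{2k}}{2^{-k}\lambda^{2k-1}}=\frac{1+\lambda}{2^k},$$
and we obtain a bounded operator on $Z$ by setting
$$T=D+\sum_{k\geq1}F_k.$$
Since $T-D$ vanishes on $X$, the operator $T$ extends $R$. Since $T-D$ takes its values in $X$, the $Y$-component of $T^n(a,x)$ is $S^nx$.

\subsection{$T$ satisfies the Frequent Hypercyclicity Criterion}

Let $v_{k,j}=f_{k,j}+G_kf_{k,j}$. These vectors are linearly independent because their $Y$-components are. We have
$$Tv_{k,j}=Df_{k,j}+F_kf_{k,j}+DG_kf_{k,j}=(\Id+G_k)Df_{k,j},$$
so that $Tv_{k,0}=0$ and $Tv_{k,j}=v_{k,j-1}$ for $j\geq1$. Moreover $\sum_j\|v_{k,j}\|<+\infty$, since $v_{k,j}=f_{k,j}$ for $j>m_k$.

Let $\mathcal D$ be the linear span of the vectors $v_{k,j}$. From
$$v_{k,m_k}=y_k+2^{-k}e_{k,m_k}$$
and the choice of $(y_k)$, we see that $\overline{\mathcal D}$ contains $X$. It then contains every $f_{k,j}$, so $\mathcal D$ is dense. The criterion holds with the linear map $Q$ given by $Qv_{k,j}=v_{k,j+1}$.

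A mixing Gaussian measure can be written down directly, in the spirit of \cite{MP}. Choose $t_k>0$ with $\sum_{k,j}t_k\|v_{k,j}\|<+\infty$ and let $(\gamma_{k,j})$ be independent standard complex Gaussian variables. The law of $\sum_{k,j}t_k\gamma_{k,j}v_{k,j}$ is Gaussian with support $\overline{\mathcal D}=Z$. Applying $T$ replaces $\gamma_{k,j}$ by $\gamma_{k,j+1}$, so this law is a factor of a Bernoulli shift and is strongly mixing.

\subsection{The invariant measures of $T$}

We claim that $G_k$ is $2^{-k}$-negligible both for $T$ and for $D$. We use Lemma \ref{LEM:COUNT} with $N=(2k+1)2^k$, which satisfies $N+2k\leq m_k$. Let $M>0$ and let $z=(a,x)$ satisfy $\|G_kz\|>2^{-k}M$. Writing $x=\sum\xi_{l,j}f_{l,j}$, we get
$$\sum_{i=0}^{2k-1}|\xi_{k,m_k-i}|\lambda^i2^{-i}>2^{-k}M.$$
Hence $|\xi_{k,m_k-i}|\lambda^i>2^{-k-1}M$ for some $i\in\{0,\dots,2k-1\}$. If $2k+1\leq n<N$, then $i+n\leq m_k$ and
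$$\|S^nx\|\geq|\xi_{k,m_k-i}|\,\beta_{k,m_k-i-n}=|\xi_{k,m_k-i}|\,2^{-k}\lambda^{i+n}>2^{-2k-1}\lambda^nM\geq M.$$
For these $n$, both $T^nz$ and $D^nz$ have norm greater than $M$. This leaves at most $2k+1=2^{-k}N$ values of $n<N$ for which either of them lies in $A_M$, and the claim follows.

Now put $W_k=\Id-\sum_{l\leq k}G_l$ and $V_k=\Id+\sum_{l\leq k}G_l$. The operators $G_l$ and $T-D$ vanish on $X$ and take their values in $X$. Thus $G_lT=G_lD$ and $TG_l=DG_l$, which yields
$$W_kT-DW_k=\sum_{l>k}F_l=TV_k-V_kD.$$
Lemma \ref{LEM:TRANSFER} therefore applies to $(T,D,(W_k))$ and to $(D,T,(V_k))$. It provides continuous affine maps
$$W_*:\PP(T)\to\PP(D),\qquad V_*:\PP(D)\to\PP(T),$$
each of which sends a measure to one of its factors.

Let $Z_0$ be the subspace on which $Gz=\sum_lG_lz$ converges. It has full measure for all the measures in $\PP(T)\cup\PP(D)$. On $Z_0$ we have $W=\Id-G$ and $V=\Id+G$. Moreover $G(Z_0)\subset X\subset Z_0$ and $G$ vanishes on $X$. So $V$ and $W$ are mutually inverse on $Z_0$, and $V_*$ is the inverse of $W_*$.

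We define $\pi(\mu)$ as the marginal of $W_*\mu$ on $X$. The map $\pi$ is affine and continuous. It satisfies (a) because $W$ is the identity on $X$, and (b) because $D=R\oplus S$.

\subsection{The closure of the ergodic measures}

By (b) and continuity, $\pi$ maps $\overline{\EE(T)}$ into $\overline{\EE(R)}$. For the converse in (c), recall that $V_*$ is continuous and maps $\EE(D)$ into $\EE(T)$. It is therefore enough to prove the following: \emph{if the marginal $\rho$ of $\nu\in\PP(D)$ on $X$ lies in $\overline{\EE(R)}$, then $\nu\in\overline{\EE(D)}$.} We use a relative version of the concatenation of independent blocks from \cite{Par}.

For $K\geq1$, let $\theta_K$ be the radial retraction of $\CC$ onto the closed disc of radius $K$. The maps
$$\Big(a,\sum_{k,j}\xi_{k,j}f_{k,j}\Big)\mapsto\Big(a,\sum_{k\leq K}\sum_j\theta_K(\xi_{k,j})f_{k,j}\Big)$$
commute with $D$, preserve the first coordinate and converge pointwise to the identity as $K\to+\infty$. So we may assume that, for some $K$, the measure $\nu$ is carried by $X\times C$, where
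$$C=\Big\{\sum_{k\leq K}\sum_j\xi_{k,j}f_{k,j}:\ |\xi_{k,j}|\leq K\Big\}.$$
We view a point of $C$ as an infinite word, whose $j$-th letter $(\xi_{k,j})_{k\leq K}$ is an arbitrary point of a fixed polydisc. Then $S$ acts on $C$ as the shift. Two words with the same first $L$ letters are at distance at most
$$d_L=2K\sum_{k\leq K}\sum_{j\geq L}\beta_{k,j},$$
which tends to $0$ as $L\to+\infty$.

Let $\rho_n\in\EE(R)$ converge to $\rho$. By Skorokhod's representation theorem there are random vectors $a_n$ and $a$, with laws $\rho_n$ and $\rho$, such that $a_n\to a$ almost surely. After enlarging the probability space we find a random $x\in C$ such that $(a,x)$ has law $\nu$. The law $\kappa_n$ of $(a_n,x)$ converges to $\nu$ and has first marginal $\rho_n$. Disintegrating $\kappa_n$, we get a Borel map $\Theta_n:X\times[0,1]\to C$ such that $(b,\Theta_n(b,U))$ has law $\kappa_n$ whenever $b$ has law $\rho_n$ and $U$ is uniform on $[0,1]$ and independent of $b$.

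Fix $n$ and $q\in(0,1)$. We consider three independent processes indexed by $t\in\ZZ$:
\begin{itemize}
\item the natural extension $(b_t)$ of $(X,R,\rho_n)$, which is a stationary ergodic process such that $b_t$ has law $\rho_n$ and $b_{t+1}=Rb_t$;
\item independent uniform variables $(U_t)$ on $[0,1]$;
\item independent variables $(\zeta_t)$, equal to $1$ with probability $q$ and to $0$ otherwise.
\end{itemize}
Their product is ergodic, being the product of an ergodic process and a Bernoulli shift. Let $s(t)$ be the largest $s\leq t$ with $\zeta_s=1$, and let $w_t$ be the letter of index $t-s(t)$ in the word $\Theta_n(b_{s(t)},U_{s(t)})$. This definition commutes with translations of time. Hence the law $\nu_{n,q}$ of
$$z=\big(b_0,(w_t)_{t\geq0}\big)\in X\times C$$
belongs to $\EE(D)$.

We compare $z$ with
$$z'=D^{|s(0)|}\big(b_{s(0)},\Theta_n(b_{s(0)},U_{s(0)})\big).$$
The law of $z'$ is $\sum_{s\geq0}q(1-q)^s(D^s)_*\kappa_n$. For fixed $q$ it tends to $\nu$ as $n\to+\infty$, because $\nu$ is $D$-invariant. The first coordinate of $z'$ is $b_0$. If $\zeta_1=\dots=\zeta_L=0$, which has probability at least $1-Lq$, then the second coordinates of $z$ and $z'$ have the same first $L$ letters. Therefore
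$$\limsup_{n\to+\infty}d(\nu_{n,q},\nu)\leq d_L+2Lq.$$
Choosing $L$ large and then $q$ small, we get $\nu\in\overline{\EE(D)}$. This ends the proof of Theorem \ref{THM:MAIN}.

\begin{proof}[Proof of Corollary \ref{COR:MAIN}]
Up to isomorphism $Z=X\oplus Y$, where $Y$ is $c_0$ or $\ell^p$. Since $Y$ is isomorphic to $\CC\oplus Y$, we may assume that $X\neq\{0\}$. We apply Theorem \ref{THM:MAIN} to $R=\alpha\Id$, where $\alpha\in\TT$ is not a root of unity.

Let $\mathcal C$ be the set of $\rho\in\PP(R)$ whose image under the norm is a Dirac mass. It is closed, and it contains $\EE(R)$ because the norm is $R$-invariant. Hence $\pi^{-1}(\mathcal C)$ is a closed set containing $\EE(T)$. If $\mu$ is periodic, then $\pi(\mu)$ is a finitely supported $R$-invariant measure, so that $\pi(\mu)=\delta_0$. Thus $\pi^{-1}(\mathcal C)$ also contains the convex hull of the periodic measures.

It remains to check that $\pi^{-1}(\mathcal C)$ has empty interior. Let $\rho$ be the average of $\delta_0$ and of the uniform measure on a circle $\TT a$, $a\in X\setminus\{0\}$. For all $\mu\in\PP(T)$ and $t\in(0,1)$,
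$$\pi\big((1-t)\mu+t\rho\big)=(1-t)\pi(\mu)+t\rho\notin\mathcal C,$$
whereas $(1-t)\mu+t\rho\to\mu$ as $t\to0$.
\end{proof}

\subsection{Shearing a unitary operator}

We turn to Theorem \ref{THM:CLOSED}. Now $D$ will be a diagonal unitary operator on $\ell^2$, say $De_i=\alpha_ie_i$ for $i\geq0$. The shears will be negligible because of cancellation between distinct frequencies. We call a family $(\alpha_i)\subset\TT$ \emph{independent} if a finite product $\prod\alpha_i^{p_i}$, $p_i\in\ZZ$, equals $1$ only when all the $p_i$ vanish.

Fix a map $\sigma:\{1,2,\dots\}\to\{0,1,\dots\}$ which takes each value infinitely often and satisfies $\sigma(k)<k$. We construct by induction consecutive intervals of integers $I_0,I_1,\dots$, the numbers $\alpha_i$ for $i\in I_k$, mutually inverse operators $V_k,W_k$ and numbers $\delta_k>0$. We write
$$H_k=\mathrm{span}(e_i:\ i\in I_0\cup\dots\cup I_k),\qquad\Lambda_k=\max_{l\leq k}\max(\|V_l\|,\|W_l\|).$$
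We begin with $I_0=\{0\}$, $V_0=W_0=\Id$, $\delta_0=1/2$ and any $\alpha_0\in\TT$ which is not a root of unity. At step $k\geq1$ we have $e_{\sigma(k)}\in H_{k-1}$, and we make the following choices in this order.
\begin{enumerate}[(i)]
\item Put $\eta_k=4^{-k}/\Lambda_{k-1}$ and choose $c_k>0$ with $9\Lambda_{k-1}^2c_k^2\leq\eta_k^3$.
\item Choose the length $N_k\geq2$ of $I_k$ so that $c_k\sqrt{N_k}\geq k2^k$. Put
$$g_k(x)=c_k\sum_{i\in I_k}x_i,\qquad G_kx=g_k(x)e_{\sigma(k)}.$$
Since $G_k^2=0$, the operators $V_k=V_{k-1}(\Id+G_k)$ and $W_k=(\Id-G_k)W_{k-1}$ are mutually inverse.
\item Choose $\alpha_i\in\TT$, $i\in I_k$, so that all the numbers chosen so far form an independent family and
$$\Lambda_{k-1}\|g_k\|\max_{i\in I_k}|\alpha_i-\alpha_{\sigma(k)}|\leq\delta_{k-1}/2.$$
This is possible because independence excludes only countably many values for each new $\alpha_i$.
\item Choose $n_k\geq1$ such that, for all $x\in\ell^2$,
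$$\frac1{n_k}\sum_{n=0}^{n_k-1}\Big|\sum_{i\in I_k}\alpha_i^nx_i\Big|^2\leq4\|x\|^2.$$
This is possible because the $\alpha_i$ are distinct, so that the matrix of the quadratic form on the left tends to the identity of $\CC^{I_k}$ as $n_k\to+\infty$.
\item Choose $\delta_k\in(0,\delta_{k-1}/2]$ with $n_k2^{n_k}\|g_k\|\delta_k\leq c_k$ and $\Lambda_k\delta_k\leq2^{-k}$.
\end{enumerate}

This defines $D$. By induction, $V_k-\Id$ and $W_k-\Id$ take their values in $H_{k-1}$. Hence $V_l$ and $W_l$ do not modify the coordinates with index in $I_k$ when $l\leq k$. In particular
\begin{equation}\label{eq:increments}
V_k-V_{k-1}=V_{k-1}G_k,\qquad W_k-W_{k-1}=-G_k.
\end{equation}
Let $T_k=V_kDW_k$. Since $DG_k=\alpha_{\sigma(k)}G_k$ and $G_k^2=0$, we have
$$T_k-T_{k-1}=V_{k-1}G_k(D-\alpha_{\sigma(k)}\Id)W_{k-1}=V_{k-1}G_k(D-\alpha_{\sigma(k)}\Id).$$
By (iii), $\|T_k-T_{k-1}\|\leq\delta_{k-1}/2$. Therefore $(T_k)$ converges to an operator $T$ with $\|T-T_k\|\leq\delta_k$. The operators $T_k$ and $T$ are all within $1/2$ of $T_0=D$. So they have norm at most $2$, and $T$ is invertible.

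\subsection{The ergodic measures of $T$ form a closed set}

We have $g_k\circ T_k^n=g_k\circ V_kD^nW_k=g_k\circ D^n$, and $\|T^n-T_k^n\|\leq n2^n\delta_k$. Using (v), we get
$$|g_k(T^nx)-g_k(D^nx)|\leq c_k\|x\|\qquad(0\leq n<n_k).$$
Together with (iv), this gives, for $B=T$ as well as for $B=D$,
$$\frac1{n_k}\sum_{n=0}^{n_k-1}|g_k(B^nx)|^2\leq9c_k^2\|x\|^2.$$
If $\|x\|\leq M$, the proportion of $n<n_k$ such that $\Lambda_{k-1}|g_k(B^nx)|>\eta_kM$ is thus at most $9\Lambda_{k-1}^2c_k^2/\eta_k^2\leq\eta_k$. By Lemma \ref{LEM:COUNT}, the two operators in \eqref{eq:increments} are $\eta_k$-negligible for $T$ and for $D$. Moreover
$$W_kT-DW_k=W_k(T-T_k)\quad\text{and}\quad TV_k-V_kD=(T-T_k)V_k$$
have norm at most $2^{-k}$. Lemma \ref{LEM:TRANSFER} again provides continuous affine maps $W_*:\PP(T)\to\PP(D)$ and $V_*:\PP(D)\to\PP(T)$.

These maps are mutually inverse. Indeed, $\tau_k\leq4^{-k}/\Lambda_k$ by (i). So if $\mu\in\PP(T)$, then for $\mu$-almost every $x$,
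$$\|V_kWx-x\|=\|V_k(Wx-W_kx)\|=O(\Lambda_k\tau_k)=O(4^{-k}),$$
that is, $VWx=x$. In the same way $WVx=x$ almost everywhere for each $\nu\in\PP(D)$.

We now describe $\PP(D)$. Let $(z_i)$ be independent uniform variables on $\TT$. For $r\in\ell^2_+$, let $h_r\in\PP(D)$ be the law of $(r_iz_i)_i$. The group $\TT^{\NN}$ acts continuously on $\ell^2$ by coordinatewise multiplication, and by Kronecker's theorem the positive powers of $(\alpha_i)$ are dense in it. Hence every $\nu\in\PP(D)$ is invariant under the whole group. Averaging over the group gives $\nu=\int h_{|x|}\,d\nu(x)$, where $|x|=(|x_i|)_i$.

It follows that $\kappa\mapsto\int h_r\,d\kappa(r)$ is an affine bijection from the probability measures on $\ell^2_+$ onto $\PP(D)$, whose inverse is the image under $x\mapsto|x|$. Both maps are continuous. Composing with $V_*$ gives the required homeomorphism. It identifies the extreme points, so $\EE(T)$ corresponds to the set of Dirac masses, which is closed and nowhere dense.

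\subsection{$T$ is ergodic}

Let $r_0=1$ and $r_i=2^{-k}/\sqrt{N_k}$ for $i\in I_k$, $k\geq1$. The measure $\mu=V_*h_r$ is ergodic, and we show that it has full support.

For $i\in I_k$, put $u_i=V_ke_i$. Then $V_le_i=u_i$ for all $l\geq k$, and the vectors $u_i$, $i\in I_0\cup\dots\cup I_k$, form a basis of $H_k$. Let $x=(r_iz_i)_i$. By \eqref{eq:increments}, almost surely $Vx=\sum_{k\geq0}X_k$, where $X_0=z_0e_0$ and
$$X_k=\sum_{i\in I_k}r_iz_ie_i+g_k(x)u_{\sigma(k)}\qquad(k\geq1).$$
The vector $X_k$ depends only on $(z_i)_{i\in I_k}$, and its first term has norm $2^{-k}$. Every complex number of modulus at most $N_k$ is a sum of $N_k$ unimodular numbers, because $N_k\geq2$. By (ii), we can therefore give $g_k(x)$ any value of modulus at most $k$ by choosing $(z_i)_{i\in I_k}$.

Let $y$ be a finitely supported vector and let $\veps>0$. Take $K$ such that $y\in H_K$ and $2^{-K}<\veps$, and put $J=I_0\cup\dots\cup I_K$. Choose $z_i=1$ for $i\in J$ and write
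$$y-(X_0+\dots+X_K)=\sum_{i\in J}a_iu_i.$$
For each $i\in J$, pick $k(i)>\max(K,|a_i|)$ with $\sigma(k(i))=i$. Then take $L\geq\max_ik(i)$ so large that $\|\sum_{k>L}X_k\|<\veps$ with positive probability. For $K<k\leq L$, choose the variables of the block $I_k$ so that $g_k(x)=a_i$ if $k=k(i)$, and $g_k(x)=0$ if $k$ is none of the $k(i)$. With these choices,
$$\Big\|y-\sum_{k\leq L}X_k\Big\|\leq\sum_{k>K}2^{-k}<\veps.$$
The left-hand side is a continuous function of finitely many $z_i$, so it is less than $\veps$ with positive probability. By independence, the ball of centre $y$ and radius $2\veps$ has positive $\mu$-measure. This ends the proof of Theorem \ref{THM:CLOSED}.

\subsection{Concluding remarks and questions}

The simplest case of Theorem \ref{THM:MAIN} is $X=\CC e_0$ and $R=\Id$. Then $\overline{\EE(T)}$ consists exactly of the measures $\mu$ such that $\pi(\mu)$ is a Dirac mass. In particular, the average of the Dirac masses at the fixed points $0$ and $e_0$ is not a limit of ergodic measures. If we take $R=0$ instead, then (c) shows that $\EE(T)$ is dense. The shift $S$ is the same in both cases, so the two operators differ by an operator with values in $\CC e_0$. Thus, within the class of operators satisfying the Frequent Hypercyclicity Criterion, a rank one perturbation can turn a dense set of ergodic measures into a nowhere dense one.

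On a Hilbert space, an operator which is ergodic in the Gaussian sense has uncountably many unimodular eigenvalues (see \cite[Chapter 5]{BM09}). The next statement therefore shows that Theorem \ref{THM:CLOSED} has no Gaussian version.

\begin{proposition}
If $T\in\mathcal L(Z)$ has uncountably many unimodular eigenvalues, then $\EE(T)$ is not closed.
\end{proposition}

\begin{proof}
For each unimodular eigenvalue $\alpha$ which is not a root of unity, choose a unit eigenvector $u_\alpha$. Since $Z$ is separable, there is $\alpha$ such that every neighbourhood of $u_\alpha$ contains uncountably many of these vectors. Hence we can find a sequence $(\alpha_n)$ such that $u_{\alpha_n}\to u_\alpha$ and each pair $(\alpha,\alpha_n)$ is independent.

Let $z,z'$ be independent uniform variables on $\TT$. The law of $zu_\alpha+z'u_{\alpha_n}$ is a factor of an ergodic rotation of $\TT^2$, so it belongs to $\EE(T)$. These laws converge to that of $(z+z')u_\alpha$. For the limit measure the norm is almost everywhere $T$-invariant and is not almost everywhere constant, so this measure is not ergodic.
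\end{proof}

Corollary \ref{COR:MAIN} requires a complemented subspace on which shifts are bounded. We do not know whether such an assumption is needed.

\begin{question}
Suppose that $Z$ is an infinite dimensional Banach space supporting an ergodic operator. Does $Z$ support an ergodic operator $T$ such that $\EE(T)$ is not dense in $\PP(T)$?
\end{question}

\end{document}
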